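\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bfk}{\mathbf k}
\newcommand{\two}{\mathbf 2}
\newcommand{\eps}{\varepsilon}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
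\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{rem}{section}
\numberwithin{equation}{section}

\begin{document}

\title{The basis problem for arbitrary quaternion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solutions to Eichler's basis problem given by Hijikata--Pizer--Shemanske
over $\Q$, and by Martin over totally real fields, use special orders, aim at
newforms, and in general require twisting. We determine the entire space spanned
by the theta series of any order in a definite quaternion algebra over a totally
real field, with no restriction at dyadic primes.

We obtain: (i) an explicit basis of this space, oldforms and Eisenstein series
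included; (ii) a classical Jacquet--Langlands map which turns all Brandt
eigenvalues into Fourier coefficients, together with its image and kernel;
(iii) the analogue of (i) for every lattice in the algebra; and (iv) a solution
to the basis problem, for any character, in which no twists are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a totally real field and $B$ a definite quaternion algebra over $F$
of discriminant $\fD$. An order $\cO\subset B$ and a weight
$\bfk\in\Z_{\ge0}^{[F:\Q]}$ give a space $M_\bfk(\cO)$ of quaternionic modular
forms, with cuspidal subspace $S_\bfk(\cO)$. The Hecke operators $T_\fn$ act on
it by Brandt matrices, whose entries are the Fourier coefficients of theta series
of weight $\bfk+\two$. Write $\Theta_{\bfk+\two}(\cO)$ for the span of these theta
series. In its sharpest form, the basis problem asks what this space is.

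\subsection{The basis problem: earlier work}

Over $\Q$, Eichler \cite{Eic73} expressed the newforms of squarefree level $N>1$
through theta series of Eichler orders. More levels were reached by Hijikata and
Saito \cite{HS} and by Pizer \cite{Piz80a,Piz80b}. Hijikata, Pizer and Shemanske
\cite{HPS} handled general level by means of special orders and twists of forms of
smaller level. An adelic solution, in terms of the Weil representation, is due to
Shimizu \cite{Shi72}.

Our starting point is the work of Martin \cite{Mar}, who treated special orders of
level $\fN$ over any $F$ by representation theory. His Theorem 1.1 gives a map
\[ \JL\colon S_\bfk(\cO)\longrightarrow S_{\bfk+\two}(\fN) \]
commuting with the Hecke operators prime to $\fN$. Its image contains the newforms
of level $\fN$ which are twist-minimal at each $\fp\mid\fD$. He determines the
Hecke module $S_\bfk(\cO)$ when each $\fp\mid\fD$ has exponent odd or $2$ in $\fN$.
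He also shows that the new part of $\Theta_{\bfk+\two}(\cO)$ is spanned by
newforms, and derives a solution to the basis problem up to twists. Cherukara
\cite{Che} settled the remaining multiplicities for special orders at odd primes,
and Tu and Yang \cite{TY} treat certain other non-Eichler orders.

A description of the Hecke module does not locate $\Theta_{\bfk+\two}(\cO)$ inside
$M_{\bfk+\two}(\fN)$. Operators prime to $\fN$ cannot tell $f(z)$ from $f(pz)$, so
they do not say which combinations of oldforms are theta series. This is left open
in \cite{Mar}, as is the question of whether the theta realization of $\JL$ has the
smallest possible kernel (see Sections 1.2 and 6 there).

The closest work on this point is that of Eisentr\"ager et al.\ \cite{EG+}. In
weight $2$ over $\Q$, they prove that all the Brandt matrices of an arbitrary order
commute, and they expand the theta function of the order in the resulting
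eigenforms. They analyze the Fourier expansions of these eigenforms for maximal and
submaximal orders. Also over $\Q$, Luo, Wang and Zhou \cite{LWZ} compute the
Eisenstein and new components of an average of theta series, for orders of Eichler
or unramified type at each prime.

\subsection{Connection with zeta integrals}

The missing information is the action of $T_{\fp^m}$ for $\fp\mid\fN$. On a local
representation $\pi$ of $B_\fp^\times$, the generating series of these operators is
the Godement--Jacquet zeta integral of the characteristic function of $\cO_\fp$.
It is therefore $L(s,\pi)$ times a polynomial $P_{\cO_\fp}(Y)$ in $Y=q^{1/2-s}$,
with coefficients in the endomorphisms of $\pi^{\cO_\fp^\times}$. We call this the
\emph{Brandt polynomial}. (For the use of zeta integrals in counting ideals of
orders, see Bushnell and Reiner \cite{BR}.)

We compute it by splitting an order into units and nonunits. For a non-Gorenstein
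order, the nonunits are a translate of a larger order. For a Gorenstein order which
is neither Eichler nor maximal, the \emph{dual} of the lattice of nonunits is a
translate of a larger order, and the functional equation lets us pass to the dual.
These two recursions, with one further identity for Eichler orders, determine the
Brandt polynomial of every order. No construction of supercuspidal representations
is needed, which is why dyadic primes cause no trouble.

\subsection{Summary of results}

By the \emph{level} $\fN$ of an order or lattice we mean the level of its norm form,
rescaled locally to be primitive. For special orders this is the usual level.

\subsubsection{Local results}

Let $\pi$ have trivial central character and conductor exponent $c$, and put
$D(Y)=L(s,\pi)^{-1}$ and $D^*(Y)=D(Y^{-1})$. We diagonalize $P_{\cO_\fp}$ and list
the set $\cE(\cO_\fp,\pi)\subset\C[Y]$ of its eigenvalues.

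Suppose first that $\cO_\fp$ is a Bass order of level $\fp^n$, for instance a
special order, and put $d=n-c$. According as $\cO_\fp$ is of Eichler, unramified or
ramified type, the eigenvalues have the form
\[
\frac{D\pm Y^{d+2}D^*}{1-\alpha Y+Y^2},\qquad
\frac{D-Y^{d+2}D^*}{1-Y^2},\qquad
\frac{D-(\pm Y)^{d+1}D^*}{1\mp Y}
\]
(Theorem \ref{thm:bass}). A general order sits at the bottom of a chain ending in a
Bass order, and each step of the chain contributes at most two more explicit
polynomials (Theorem \ref{thm:general}). Proposition \ref{prop:mult} decides which
of these occur.

\subsubsection{Global results}

Let $\pi$ run over the automorphic representations of $B^\times$ of weight $\bfk$
whose central character is unramified at all finite places. Let $f_\pi$ be the
associated newform, or the associated Eisenstein series if $\dim\pi=1$. The variable
$Y$ at $\fp$ acts on Hilbert modular forms as a multiple $Y_\fp$ of the degeneracy
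map $\iota_\fp$. Over $\Q$ we have $(Y_pf)(z)=p^{k/2+1}f(pz)$ in weight $k+2$. See
Section \ref{sec:global} for the conventions in general.

\begin{thm}\label{thm:main}
Let $\cO$ be any order in $B$, and let $\fN$ be its level.
\begin{enumerate}[(i)]
\item The forms
\begin{equation}\label{eq:basis}
\Bigl(\prod_\fp p_\fp(Y_\fp)\Bigr)f_\pi,\qquad p_\fp\in\cE(\cO_\fp,\pi_\fp),
\end{equation}
lie in $M_{\bfk+\two}(\fN)$, and they form a basis of $\Theta_{\bfk+\two}(\cO)$.
\item The space $M_\bfk(\cO)$ has a basis of eigenforms $\varphi$ for all the
$T_\fn$. For each $\varphi$, one of the forms \eqref{eq:basis}, denoted
$\JL(\varphi)$, has $\fn$-th Fourier coefficient equal to the $T_\fn$-eigenvalue of
$\varphi$ for every nonzero $\fn$.
\item The resulting linear map $\JL\colon M_\bfk(\cO)\to M_{\bfk+\two}(\fN)$
commutes with the Hecke operators prime to $\fN$ and has image
$\Theta_{\bfk+\two}(\cO)$. Its kernel on the $\pi$-component has dimension
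$\prod_\fp\dim\pi_\fp^{\cO_\fp^\times}-\prod_\fp\#\cE(\cO_\fp,\pi_\fp)$.
\end{enumerate}
Part (i) holds more generally for any lattice $\Lambda\subset B$, with the sets
$\cE(\Lambda_\fp,\pi_\fp)$ of Corollary \ref{cor:lattice}.
\end{thm}

Every totally positive quaternary lattice of square discriminant is similar to a
lattice in some $B$, so all of these are covered. For Bass orders, which include the
orders of \cite{HPS} and \cite{Mar}, the theorem has the following consequences.

\begin{thm}\label{thm:special}
Suppose $\cO$ is a Bass order of level $\fN$.
\begin{enumerate}[(i)]
\item If $\cO$ is an Eichler order (so maximal at each $\fp\mid\fD$), then the
cuspidal part of $\Theta_{\bfk+\two}(\cO)$ is the whole $\fD$-new subspace of
$S_{\bfk+\two}(\fN)$.
\item On the $\pi$-component, $\JL$ has rank
$2^{-s(\pi)}\dim\pi^{\hat\cO^\times}$. Here $s(\pi)$ counts the primes of ramified
type with $c(\pi_\fp)=v_\fp(\fN)$ and $\dim\pi_\fp^{\cO_\fp^\times}=2$. In particular,
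if no prime has ramified type, then
$\JL\colon M_\bfk(\cO)\to\Theta_{\bfk+\two}(\cO)$ is an isomorphism.
\item If $\cO$ is special and $\fD$ has at most one prime factor, then $\JL$ has a
kernel of least dimension among Hecke maps $S_\bfk(\cO)\to S_{\bfk+\two}(\fN)$. This
fails for a special order of level $360$ in the rational quaternion algebra of
discriminant $30$.
\end{enumerate}
\end{thm}

Parts (ii) and (iii) answer the question from \cite{Mar} mentioned above.

Leaving the class of special orders also removes the need for twists. Let $\omega$
be a finite-order idele class character. Let $S^B_{\bfk+\two}(\fN,\omega)$ be the part
of $S_{\bfk+\two}(\fN,\omega)$ coming from representations which are discrete series
at every $\fp\mid\fD$. For a multiple $\fN=\prod\fp^{r_\fp}$ of $\fD$, choose an order
$\cO(\fN)$ which is Eichler of level $\fp^{r_\fp}$ at $\fp\nmid\fD$ and equals
$\fo_\fp+\fP^{r_\fp-1}$ at $\fp\mid\fD$. Here $\fP$ is the maximal ideal of the maximal
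order of $B_\fp$.

\begin{thm}\label{thm:notwist}
The theta series of $\cO(\fN)$ with character $\omega$ have level $\fN$, and their
span contains every newform of level $\fN$ in $S^B_{\bfk+\two}(\fN,\omega)$. The
space $S^B_{\bfk+\two}(\fN,\omega)$ is exactly the span of the forms $\iota_\fa\theta$,
where $\fa\fN'\mid\fN$ and $\theta$ is a cusp form of character $\omega$ in the span of
the theta series of $\cO(\fN')$.
\end{thm}

\begin{cor}\label{cor:notwist}
A newform of weight $\bfk+\two$, level $\fN$ and arbitrary character is a linear
combination of quaternionic theta series of level $\fN$ if and only if $[F:\Q]$ is
even or the newform is discrete series at some finite prime.
\end{cor}

This should be compared with \cite[Theorem 1.2 and Corollary 1.3]{Mar}. That such
newforms are adelic theta lifts goes back to \cite{Shi72}. The point here is that one
explicit order of the right level produces all of them.

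All our spans are over $\C$ and are taken over all pairs of ideal classes. We do not
study integral spans, or the span of a single row of the Brandt matrices.

\section{Local preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim} and \ref{sec:local}, $F$ is a finite extension of $\Q_p$,
where $p=2$ is allowed. It has integer ring $\fo$, prime $\fp=\varpi\fo$, valuation $v$
and residue field of order $q$. The quaternion algebra $B$ may be split ($\eps_B=1$)
or division ($\eps_B=-1$). Write $N$ and $\tr$ for its reduced norm and trace, and put
$(x,y)=\tr(x\bar y)$.

Fix a character $\psi$ of $F$ which is trivial on $\fo$ but not on $\fp^{-1}$. We use
the Fourier transform $\hat\phi(x)=\int_B\phi(y)\psi((x,y))\,dy$ with the self-dual
measure. For a lattice $\Lambda$ with dual $\Lambda^\#$ we have
$\hat1_\Lambda=\vol(\Lambda)1_{\Lambda^\#}$. Define integers $n$, $\nu$, $\ell$ by
\[
\vol(\Lambda)=q^{-n(\Lambda)},\qquad \nu(\Lambda)=\min_{x\in\Lambda}v(Nx),\qquad
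\ell(\Lambda)=-\nu(\Lambda)-\nu(\Lambda^\#).
\]
The level of $\Lambda$ is $\fp^{\ell(\Lambda)}$. For an order $\cO$, the reduced
discriminant is $\fp^{n(\cO)}$, and we set
\[ \lambda(\cO)=\vol(\cO^\times)/\vol(\cO),\qquad M(\cO)=\{\xi\in\cO^\#:\tr\xi=0\}. \]
Angle brackets denote $\fo$-spans.

\subsection{Lattices and orders}

The material of this subsection is essentially known; see Brzezinski \cite{Brz} and
\cite[Chapter 24]{Voi}. We prove the precise statements we need.

Suppose $\Lambda$ has a basis $1,x,y,z$, and put $\Delta=(xy-yx,z)$. The Gram
determinant is $\Delta^2$, so $v(\Delta)=n(\Lambda)$. Let $\xi$ be the vector dual to
$z$ in the dual basis. Since $xy-yx$ is orthogonal to $1,x,y$, while $xy+yx$ lies in
their $F$-span,
\begin{equation}\label{eq:comm}
xy-yx=\Delta\xi,\qquad (xy,\xi)=\Delta N(\xi).
\end{equation}

The next lemma comes from Kaplansky's work on Brandt's invertibility criterion
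\cite{Kap}; see also \cite{Gor}.

\begin{lemma}\label{lem:dich}
Every lattice in $B$ is of the form $g\cO$ or $g\cO^\#$, with $g\in B^\times$ and
$\cO$ an order.
\end{lemma}

\begin{proof}
We have $(g\Lambda)^\#=\bar g^{-1}\Lambda^\#$. The integer
$n(\Lambda)+\nu(\Lambda^\#)-\nu(\Lambda)$ is unchanged by $\Lambda\mapsto g\Lambda$, and
changes sign under duality. So it is enough to show that $\Lambda$ is an order when
$1\in\Lambda$, $\nu(\Lambda)=0$ and $n(\Lambda)+\nu(\Lambda^\#)\ge0$.

The norm and the pairing are then integral on $\Lambda$. Hence, for $x,y\in\Lambda$,
both $x$ and $xy$ are integral over $\fo$, and $x^2$ and $xy+yx$ lie in $\Lambda$. By
\eqref{eq:comm}, the $z$-coordinate of $xy$ is integral in any basis $(1,x,y,z)$.
Apply this also to the bases $(1,x,z,y)$ and $(1,x,y+z,z)$. We find that left
multiplication by $x$ on $B/(F+Fx)$ is, in the basis $y,z$, a scalar plus an integral
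matrix. Its eigenvalues are integral, so the scalar is integral. Thus the
$y$-coordinate of $xy$ is integral. By symmetry so is the $x$-coordinate of $yx$, and
hence that of $xy$. Now $xy\in u+\Lambda$ with $u\in F$, and $u\in\fo$ because $xy$ is
integral.
\end{proof}

If $i,j\in B$ generate $B$, and $i$, $j$ and $\tr(ij)$ are integral, then
$\langle1,i,j,ij\rangle$ is an order. By \eqref{eq:comm}, an order has this shape
exactly when the integral ternary form $\Delta N$ on $M(\cO)$ represents a unit, that
is, when it is \emph{Gorenstein}. Every order is uniquely of the form $\fo+\varpi^bG$
with $G$ Gorenstein and $b\ge0$ \cite[Section 24.2]{Voi}.

For $G=\langle1,i,j,ij\rangle$ put $w=ij-ji$. Then \eqref{eq:comm} gives $N(w)=\Delta$
and $\xi=-w^{-1}$. As $G^\#$ is a $G$-bimodule, comparing volumes shows
\begin{equation}\label{eq:codiff}
G^\#=w^{-1}G=Gw^{-1},\qquad v(Nw)=n(G),\qquad w^2\in F^\times.
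\end{equation}
The dual of $\fo+\varpi^bG$ lies in $\varpi^{-b}G^\#$ and contains $\varpi^{-b}w^{-1}$.
So $\ell(\fo+\varpi^bG)=n(G)+2b$.

We call an order $R$ a \emph{Bass order} if it contains the maximal order $\fo_E$ of an
\'etale quadratic subalgebra $E$. Then $R=\fo_E\oplus\fo_Ey$ for some $y$, so $R$ is
Gorenstein. We say $R$ has \emph{Eichler type} if we can take $E=F\times F$, in which
case $R$ is conjugate to $\mat{\fo}{\fo}{\fp^n}{\fo}$. Otherwise $R$ has
\emph{unramified type} if we can take $E$ unramified, and \emph{ramified type} if not.
An order with $n\le1$ is hereditary, so it has Eichler type or is the maximal order of
the division algebra. The special orders of the division algebra are its Bass orders.

\begin{lemma}\label{lem:bass}
Let $R\supset\fo_E$ with $E$ a field and $n(R)\ge2$. Let $\Pi$ be a uniformizer of $E$,
with $\Pi=\varpi$ if $E$ is unramified, and put $f=v(N\Pi)$. There is an order
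$R^+\supset R$ such that the set of nonunits of $R$ is $J=\Pi R^+=R^+\Pi$, and
$[R^+:R]=[R:J]=q^f$. Moreover $\Pi$ normalizes $R$.
\end{lemma}

\begin{proof}
Write $R=\fo_E\oplus\fo_Ey$. If $E$ is unramified, the pairing is unimodular on
$\fo_E$, so we may take $y\perp E$. Then $v(Ny)=n(R)\ge2$.

If $E$ is ramified, put $\beta=(\Pi,y)$. The element
\[
N(\Pi y-y\Pi)=N(\Pi)\bigl(4N(y)-\tr(y)^2\bigr)-N(y)\tr(\Pi)^2
+\beta\tr(\Pi)\tr(y)-\beta^2
\]
lies in $\fp^2$. Reducing mod $\fp$ gives $\beta\in\fp$, and then reducing mod $\fp^2$
gives $\tr(y)^2-4N(y)\in\fp$. After translating $y$ by an element of $\fo$, we may assume
that $\tr(y)$, $N(y)$ and $\beta$ all lie in $\fp$.

In both cases $y'=\Pi^{-1}y$ is integral and $\tr(\fo_Ey')\subset\fo$. So
$R^+=\fo_E\oplus\fo_Ey'$ is an order. The lattice $J=\Pi R^+=\Pi\fo_E\oplus\fo_Ey$ has
the stated index, and its norms and traces lie in $\fp$. Hence
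$N(u+x)\equiv N(u)\bmod\fp$ for $u\in\fo_E$ and $x\in J$, so $J$ is the set of nonunits.
In particular $J=\bar J=R^+\Pi$. Thus $\Pi$ normalizes $R^+$, $J$ and $R=\fo_E+J$.
\end{proof}

The decomposition with $y\perp E$ also shows that $\eps_B=(-1)^{n(R)}$ for $R$ of
unramified type.

\begin{lemma}\label{lem:nonbass}
Let $G$ be Gorenstein but not Bass. There is a Gorenstein order $G'$ with
$n(G')=n(G)-4$, for which $\varpi^{-2}w$ plays the role of $w$, such that
$G^+=\fo+\varpi G'$ contains $G$ with index $q$. The nonunits of $G$ form a lattice $J$
of index $q$, and $G^+J\subset G$.
\end{lemma}

\begin{proof}
For $x\in G$, the characteristic polynomial of $x$ is neither separable mod $\fp$ nor
Eisenstein, since otherwise $\fo[x]$ would be a maximal quadratic order. So it has a
double root mod $\fp$, and $N(x)\in\fp$ implies $\tr(x)\in\fp$ and $N(x)\in\fp^2$.

Translate $i$ and $j$ by elements of $\fo$ so that their norms lie in $\fp$. This changes
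neither $G$ nor $w$. Applying the above to $i\bar j$ gives $(i,j)\in\fp$. Applying it to
$i$, $j$ and $i+j$ then gives $(i,j)\in\fp^2$. Therefore
$G'=\langle1,\varpi^{-1}i,\varpi^{-1}j,\varpi^{-2}ij\rangle$ is an order. We have
$G^+=\langle1,i,j,\varpi^{-1}ij\rangle$ and $J=G\cap\varpi G'=\langle\varpi,i,j,ij\rangle$.
Finally $G^+J\subset J+\varpi^2G'\subset G$.
\end{proof}

\subsection{Local representations}

Let $\pi$ be a smooth irreducible unitarizable representation of $B^\times$ with trivial
central character. Call $\pi$ \emph{degenerate} if $B$ is split and $\dim\pi=1$.
Otherwise $\pi$ corresponds to a generic representation $\pi'$ of $\GL_2(F)$. We then give
$\pi$ the conductor exponent $c=c(\pi)$ and the $L$-factor of $\pi'$, and put
$\eps=\eps(\pi)=\eps_B\,\eps(\frac12,\pi')\in\{\pm1\}$. For a degenerate $\pi=\mu\circ N$
we have $c=2c(\mu)$, $L(s,\pi)=L(s+\frac12,\mu)L(s-\frac12,\mu)$ and $\eps=\mu(-1)$.

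With $Y=q^{1/2-s}$, the polynomial $D(Y)=L(s,\pi)^{-1}$ is
\[
D=1-\frac aqY+\frac1qY^2\quad(c=0),\qquad
D=1-\frac aqY\quad(c=1),\qquad D=1\quad(c\ge2).
\]
Here $a$ is real, $a=\pm1$ if $c=1$, and we put $a=0$ if $c\ge2$. Note that
$c+\deg D=\max\{c,2\}$, and that $D(\pm1)\ne0$ for nondegenerate $\pi$. Put
$D^*(Y)=D(Y^{-1})$.

For a Schwartz function $\phi$ on $B$, define the operator-valued series
\[ Q(\phi;Y)=D(Y)\int_{B^\times}\phi(x)\pi(x)(qY)^{v(Nx)}\,dx. \]
This is the Godement--Jacquet integral divided by $L(s,\pi)$. By
\cite[Sections 13--14]{JL} or \cite[Theorem 3.3]{GJ}, it is a Laurent polynomial, and
\begin{equation}\label{eq:FE}
Q(\hat\phi;Y)=\eps\,Y^{-c}\,Q(\phi;Y^{-1}).
\end{equation}
No contragredient appears, because $\pi(x^{-1})=\pi(\bar x)$ and our pairing involves the
conjugation. For $g\in B^\times$, a change of variables gives
\begin{equation}\label{eq:transl}
Q(\phi(g^{-1}\,\cdot\,);Y)=(Y/q)^{v(Ng)}\pi(g)\,Q(\phi;Y).
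\end{equation}

We use the theorem of Tunnell and Saito \cite{Tun,Sai} in the following form. Let $\pi$ be
nondegenerate, $E\subset B$ a quadratic field with quadratic character $\chi_E$, and $\mu$
a character of $F^\times$ with $\mu^2=1$. Then $\mu\circ N_{E/F}$ occurs in
$\pi|_{E^\times}$ at most once, and it occurs exactly when
\begin{equation}\label{eq:TS}
\chi_E(-1)\,\eps(\pi\otimes\mu)\,\eps(\pi\otimes\mu\chi_E)=\eps_B.
\end{equation}
Recall that $\eps(\pi\otimes\mu)=\mu(\varpi)^{c(\pi)}\eps(\pi)$ for unramified $\mu$.

\section{Local Brandt polynomials}\label{sec:local}

For a lattice $\Lambda$, let $\cP(\Lambda,\pi)$ be the span of the matrix coefficients of
$Y^{-\nu(\Lambda)}Q(1_\Lambda;Y)$. These are polynomials. Applying this remark to
$\Lambda^\#$ and using \eqref{eq:FE} gives
\begin{equation}\label{eq:degree}
\deg p\le\ell(\Lambda)-c\qquad\text{for all }p\in\cP(\Lambda,\pi).
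\end{equation}

For an order $\cO$, let $e_\cO$ be the orthogonal projection onto $\pi^{\cO^\times}$. The
local Hecke operators are $T_m=\sum\pi(x)e_\cO$, summed over the cosets
$x\cO^\times\subset\cO$ with $v(Nx)=m$. The Brandt polynomial is
\[ P_\cO(Y)=\frac{Q(1_\cO;Y)}{\vol(\cO^\times)}=D(Y)\sum_{m\ge0}T_m\,(Y/q)^m. \]
Its constant term is $e_\cO$, so $\pi^{\cO^\times}=0$ when $c>\ell(\cO)$. Its coefficients
are self-adjoint, since $\bar\cO=\cO$. Let $\cT(\cO)$ be their linear span. Let
$\cE(\cO,\pi)$ be the set of \emph{eigenpolynomials}, meaning the $p\in\C[Y]$ such that
$P_\cO$ acts by $p$ on some nonzero vector of $\pi^{\cO^\times}$.

For a Gorenstein order $G$, put
\[ d=n(G)-c,\qquad S_G=\eps\,\pi(w)e_G,\qquad
\phi_G(x)=\vol(G)^{-1}\,\hat1_{G^\times}(w^{-1}x). \]
By \eqref{eq:codiff}, $S_G$ is an involution of $\pi^{G^\times}$. Neither $S_G$ nor
$\phi_G$ changes if $w$ is replaced by another element of $wG^\times$.

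\begin{lemma}\label{lem:dual}
Let $G$ be Gorenstein.
\begin{enumerate}[(i)]
\item $P_G(Y)=Y^dS_GP_G(Y^{-1})$. In particular the coefficient of $Y^d$ in $P_G$ is $S_G$.
\item $Q(\phi_G;Y)=\vol(G^\times)\,Y^dD^*S_G$.
\item Suppose $G\subset G^+$ is a pair as in Lemma \ref{lem:bass} or Lemma
\ref{lem:nonbass}. Then
\begin{equation}\label{eq:dualrec}
P_G=\frac{\lambda(G^+)}{\lambda(G)}P_{G^+}+Y^dD^*S_G.
\end{equation}
If also $n(G)>\max\{c,2\}$, then $e_G=e_{G^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:FE} and \eqref{eq:transl} to $\hat1_G=q^{-n(G)}1_{w^{-1}G}$. For
(ii), apply them to $Q(1_{G^\times};Y)=\vol(G^\times)De_G$.

In (iii) we have $\bar J=J$ and $G^+J\subset G$. Hence
$(w^{-1}G^+,J)\subset\tr(G^\#)\subset\fo$. As $[G^+:G]=[G:J]$, it follows that
$J^\#=w^{-1}G^+$. Transforming $1_{G^\times}=1_G-1_J$ now gives
\[ \phi_G=1_G-[G^+:G]^{-1}1_{G^+}, \]
and \eqref{eq:dualrec} follows from (ii). If $n(G)>\max\{c,2\}$, then $d>\deg D$. The
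constant terms in \eqref{eq:dualrec} then show that the projection $e_G$ is a nonzero
multiple of the projection $e_{G^+}$, so they are equal.
\end{proof}

\subsection{Bass orders}

For $R=\mat{\fo}{\fo}{\fp^n}{\fo}$ with $n\ge1$, we take $w=\mat01{\varpi^n}0$ and put
\[ g_u=\mat{\varpi}u01,\qquad g'_u=wg_uw^{-1}=\mat10{u\varpi^n}{\varpi}
\qquad(u\in\fo/\fp). \]
The double coset operators $U=\sum_u\pi(g_u)$ and $U'=\sum_u\pi(g'_u)$ preserve
$\pi^{R^\times}$, and $A=(U+U')/q$ commutes with $S_R$. Operators of this kind were
studied by Pizer \cite{Piz83}.

\begin{prop}\label{prop:closed}
Let $R$ be a Bass order, with $n=n(R)$ and $d=n-c$. If $R$ has Eichler type and $n\ge1$,
then on $\pi^{R^\times}$
\begin{equation}\label{eq:eichler}
(1-AY+Y^2)P_R=D+Y^{d+2}D^*S_R.
\end{equation}
If $R$ is as in Lemma \ref{lem:bass}, then on $\pi^{R^\times}$
\begin{equation}\label{eq:field}
(1-Y^f\pi(\Pi))P_R=D-Y^{d+f}D^*\pi(\Pi)S_R.
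\end{equation}
\end{prop}

\begin{proof}
In the second case, $R=R^\times\sqcup\Pi R^+$ and \eqref{eq:transl} give
\[ P_R=De_R+Y^f\pi(\Pi)\frac{\lambda(R^+)}{\lambda(R)}P_{R^+}. \]
Eliminating $P_{R^+}$ by means of \eqref{eq:dualrec} yields \eqref{eq:field}.

In the Eichler case, let $z_{11},z_{12},z_{22},z_{21}$ be the characteristic functions of
the subsets of $R$ defined by $x_{11}\in\fp$, $x_{12}\in\fp$, $x_{22}\in\fp$ and
$x_{21}\in\fp^{n+1}$ respectively. As functions on $R$,
\[ 1_{R^\times}=(1-z_{11})(1-z_{22}),\qquad 1_{\varpi R}=z_{11}z_{12}z_{21}z_{22}. \]
Since $g_uR=\{x\in R:x_{11}\in\fp,\ x_{12}\equiv ux_{22}\bmod\fp\}$, we have
\begin{align*}
\textstyle\sum_u1_{g_uR}&=z_{11}(1-z_{22})+qz_{11}z_{22}z_{12},\\
\textstyle\sum_u1_{g'_uR}&=z_{22}(1-z_{11})+qz_{11}z_{22}z_{21},
\end{align*}
the second line being the conjugate of the first by $w$. The Fourier transform of
$1_{\fo^\times}$ on $F$ is $\zeta=1_\fo-q^{-1}1_{\fp^{-1}}$. Thus
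$\phi_R(x)=1_\fo(x_{11})1_\fo(x_{22})\zeta(x_{12})\zeta(\varpi^{-n}x_{21})$, and
\[ q^2\phi_R(\varpi^{-1}\,\cdot\,)=z_{11}z_{22}(qz_{12}-1)(qz_{21}-1). \]
Expanding these products, we obtain
\[ 1_R-\sum_u(1_{g_uR}+1_{g'_uR})+q^21_{\varpi R}
=1_{R^\times}+q^2\phi_R(\varpi^{-1}\,\cdot\,). \]
Apply $Q$, and use \eqref{eq:transl} and Lemma \ref{lem:dual}(ii).
\end{proof}

The proposition omits only the maximal orders, for which $P_R=e_R$ by \eqref{eq:degree}.
It settles the case of a degenerate $\pi=\mu\circ N$. Such a $\pi$ has an
$R^\times$-fixed vector exactly when $\mu$ is trivial on $N(R^\times)$. Then $P_R$ is
given by \eqref{eq:eichler} or \eqref{eq:field} with $A=2\mu(\varpi)$,
$\pi(\Pi)=\mu(N\Pi)$ and $S_R=\mu(-Nw)$.

\begin{thm}\label{thm:bass}
Let $R$ be a Bass order and $\pi$ nondegenerate. If $d=n(R)-c$ is negative, then
$\pi^{R^\times}=0$. If $d\ge0$, then $P_R$ is diagonalizable, and the following hold.
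\begin{enumerate}[(i)]
\item Suppose $R$ has Eichler type. Then $\dim\pi^{R^\times}=d+1$, and $\cE(R,\pi)$ is a
basis of the polynomials of degree at most $d$. It is $\{1\}$ if $d=0$. For $d\ge1$ it
consists of the
\[ \frac{D+\sigma Y^{d+2}D^*}{1-\alpha Y+Y^2}, \]
where $(\alpha,\sigma)$ runs over the joint eigenvalues of the commuting operators $A$
and $S_R$, given explicitly in \eqref{eq:jacobi} below.
\item Suppose $R$ has unramified type. Then $\pi^{R^\times}=0$ for odd $d$. For even $d$
it is a line, with eigenpolynomial
\[ \frac{D-Y^{d+2}D^*}{1-Y^2}. \]
\item Suppose $R\supset\fo_E$ has ramified type. Then $\pi^{R^\times}$ is a direct sum of
lines, one for each $\eta\in\{\pm1\}$ satisfying
\[ \chi_E(-1)\,\eps(\pi)\,\eps(\pi\otimes\chi_E)\,
\eta^{c(\pi)+c(\pi\otimes\chi_E)}=\eps_B. \]
The corresponding eigenpolynomial is
\[ p_\eta=\frac{D-(\eta Y)^{d+1}D^*}{1-\eta Y}, \]
and $p_1=p_{-1}$ if and only if $d=0$.
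\end{enumerate}
In each case $\cT(R)$ is a commutative algebra containing $e_R$ and $S_R$.
\end{thm}

\begin{proof}
The first assertion follows from \eqref{eq:degree}. Assume $d\ge0$.

(i) Let $v_0$ be a new vector, $\delta=\mat100\varpi$, and $v_i=\pi(\delta^i)v_0$. By
Casselman \cite{Cas}, $v_0,\dots,v_d$ is a basis of $\pi^{R^\times}$. If $d=0$, then
$P_R=e_R=S_R$. In particular $\mat01{\varpi^c}0$ acts on $v_0$ by $\eps$.

Let $d\ge1$. We have the matrix identities
\[ w\delta^i=\varpi^i\delta^{d-i}\mat01{\varpi^c}0,\qquad
g_u\delta=\varpi\mat1u01,\qquad g'_u=\delta\mat10{u\varpi^{n-1}}1. \]
They give $S_Rv_i=v_{d-i}$, then $Uv_i=qv_{i-1}$ for $i>0$, and $U'v_i=qv_{i+1}$ for
$i<d$. The standard action of $U$ on a new vector is $Uv_0=av_0$ if $c\ge1$, and
$Uv_0=av_0-v_1$ if $c=0$. Hence
\begin{equation}\label{eq:jacobi}
S_Rv_i=v_{d-i},\qquad Av_0=\tfrac aqv_0+\gamma v_1,\qquad
Av_i=v_{i-1}+v_{i+1}\quad(0<i<d),
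\end{equation}
and $Av_d=S_RAv_0$. Here $\gamma=1$ if $c\ge1$, and $\gamma=1-q^{-1}$ if $c=0$.

So $v_0$ is a cyclic vector for $A$. The commutant of $A$ is therefore $\C[A]$, which has
dimension $d+1$ and contains $S_R$. Expand \eqref{eq:eichler} as a power series. For
$m\le d$, the coefficient of $Y^m$ in $P_R$ is a monic polynomial in $A$ of degree $m$,
with one exception. When $c=0$ and $m=d$, there is an extra term $S_R/q$. In that case the
coefficient itself equals $S_R$, so it is $(1-q^{-1})^{-1}$ times a monic polynomial of
degree $d$. Thus the $d+1$ coefficients of $P_R$ form a basis of $\C[A]$. They commute and
are self-adjoint, so they are simultaneously diagonalizable. Their linear independence
means that the $d+1$ eigenpolynomials are linearly independent.

(ii) and (iii). If $n=1$, then $R$ is the maximal order of the division algebra, $\pi$ is
an unramified character, and the polynomial in (ii) is $1$, as required. Assume $n\ge2$.

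We claim that $\pi^{R^\times}=\pi^{\fo_E^\times}$. As $\Pi$ normalizes $R$, the lattice
$R_m=\fo_E+\Pi^mR$ is an order, with $n(R_m)=n+fm$. The lattice $\Pi R_m$ consists of
nonunits of $R_{m+1}$, so $R_{m+1}^+=R_m$ by a comparison of volumes. Since
$n(R_{m+1})>\max\{c,2\}$, Lemma \ref{lem:dual}(iii) shows that all the groups $R_m^\times$
have the same fixed vectors. By smoothness, a vector fixed by $\fo_E^\times$ is fixed by
$R_m^\times$ for large $m$. This proves the claim.

The space $\pi^{\fo_E^\times}$ is a sum of unramified characters of $E^\times/F^\times$.
For $E$ unramified only the trivial one exists, and \eqref{eq:TS} reads $(-1)^c=(-1)^n$.
For $E$ ramified there are two, sending $\Pi$ to $\eta=\pm1$, and \eqref{eq:TS} becomes
the condition in (iii). Put $\eta=1$ in the unramified case.

Since $\Pi$ normalizes $R$ and $R^\#$, the operators $\pi(\Pi)$ and $S_R$ commute. So $S_R$
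acts by a sign $\sigma$ on the line where $\Pi$ acts by $\eta$. By \eqref{eq:field}, $P_R$
acts on this line by a polynomial $p$ with
\[ (1-\eta Y^f)p=D-\eta\sigma Y^{d+f}D^*. \]
Setting $Y=\eta$ and using $D(\eta)\ne0$ gives $\sigma=\eta^d$. The formulas follow.

If $d=0$ in (iii), then $D=1$ and $p_{\pm1}=1$. Conversely, suppose $p_1=p_{-1}=p$. If $d$
were odd, we would have $(1-Y)p=(1+Y)p$. So $d$ is even, and adding the two defining
equations gives $p=D$. But $p$ has degree $d$ and leading coefficient $1$, whereas a
nonconstant $D$ has leading coefficient $\pm q^{-1}$. So $d=0$.

Finally, two distinct polynomials with constant term $1$ are linearly independent. So in
(ii) and (iii), $\cT(R)$ consists of all operators on $\pi^{R^\times}$ which are scalar on
each eigenspace of $P_R$. It contains $S_R$ by Lemma \ref{lem:dual}(i).
\end{proof}

\begin{rem}
The idea of detecting $R^\times$-fixed vectors by root numbers is due to Gross \cite{Gro};
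see also \cite{GP}. Many of the dimensions in (ii) and (iii) can be found in these papers
and in \cite{Mar,Che}. Our concern is with the polynomials.
\end{rem}

\subsection{General orders and lattices}

Let $\cO=\fo+\varpi^bG$ with $G$ Gorenstein. Define a chain of orders
\[ \cO=\cO_0\subset\cO_1\subset\dots\subset\cO_b=G\subset\dots\subset\cO_t=R \]
as follows. For $i\le b$ put $\cO_i=\fo+\varpi^{b-i}G$. For $i\ge b$, stop if $\cO_i$ is
Bass, and otherwise put $\cO_{i+1}=\cO_i'$ as in Lemma \ref{lem:nonbass}. This terminates,
since $n$ drops at each step.

Put $V_i=\pi^{\cO_i^\times}$ and $e_i=e_{\cO_i}$. For $i<t$, let $H_i$ be the orthogonal
complement of $V_{i+1}$ in $V_i$. For $i\ge b$ put
\[ d_i=n(\cO_i)-c=n(G)-c-4(i-b). \]
Let $S=\eps\pi(w)$, where $w$ is the commutator attached to $G$. By Lemma
\ref{lem:nonbass}, $S_{\cO_i}=Se_i$ for every $i\ge b$. So for $b\le i<t$ the space $H_i$
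splits into eigenspaces $H_i^\pm$ for $S$.

Put $\kappa=\lambda(R)/\lambda(\cO)$. If $t>0$, then $\lambda(\cO)=1-q^{-1}$. In that case
$\kappa=1-q^{-2}$ for $R\simeq M_2(\fo)$, and otherwise $\kappa$ is $1-q^{-1}$, $1+q^{-1}$
or $1$ for $R$ of Eichler, unramified or ramified type. For $0\le m\le t$ and
$\sigma=\pm1$, define
\[
\Phi_m^\sigma=D\sum_{0\le i<m}q^iY^{2i}
+\sigma D^*\sum_{\substack{b\le i<m\\ d_i>0}}q^iY^{2i+d_i}.
\]
This does not depend on $\sigma$ when $m\le b$.

\begin{thm}\label{thm:general}
For every order $\cO$ and every $\pi$, the polynomial $P_\cO$ is diagonalizable on
$\pi^{\cO^\times}=H_0\oplus\dots\oplus H_{t-1}\oplus\pi^{R^\times}$. It acts
\begin{enumerate}[(i)]
\item on $H_i$ by $\Phi^+_{i+1}$, for $0\le i<b$;
\item on $H_i^\sigma$ by $\Phi^\sigma_{i+1}$, for $b\le i<t$;
\item on the $p$-eigenspace of $P_R$ by $\Phi_t^\sigma+\kappa q^tY^{2t}p$, where
$\sigma=\pm1$ is the leading coefficient of $p\in\cE(R,\pi)$.
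\end{enumerate}
The set $\cE(\cO,\pi)$ is a basis of $\cP(\cO,\pi)$.
\end{thm}

\begin{proof}
For any order $\cO'$, the nonunits of $\cO''=\fo+\varpi\cO'$ form the lattice $\varpi\cO'$,
and $[\cO':\cO'']=q^3$. So $\lambda(\cO'')=1-q^{-1}$, and \eqref{eq:transl} gives
\begin{equation}\label{eq:nongor}
P_{\cO''}=De_{\cO''}+qY^2\frac{\lambda(\cO')}{\lambda(\cO'')}P_{\cO'}.
\end{equation}
We claim that for all $i<t$,
\[
P_{\cO_i}=C_i+qY^2\frac{\lambda(\cO_{i+1})}{\lambda(\cO_i)}P_{\cO_{i+1}},\qquad
C_i=\begin{cases}De_i+Y^{d_i}D^*Se_i&\text{if }i\ge b\text{ and }d_i>0,\\
De_i&\text{otherwise.}\end{cases}
\]
For $i<b$ this is \eqref{eq:nongor}. Let $b\le i<t$, so that $n(\cO_i)\ge4$. If $d_i>0$,
then $n(\cO_i)>\max\{c,2\}$. The claim then follows from Lemma \ref{lem:dual}(iii) together
with \eqref{eq:nongor} for $\cO_i^+=\fo+\varpi\cO_{i+1}$. If $d_i\le0$, then $c\ge4$, so
$D=1$. Here $P_{\cO_i}=e_i$ and $P_{\cO_{i+1}}=0$ by \eqref{eq:degree}, and the claim holds
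again.

As $\lambda(\cO_i)=1-q^{-1}$ for all $i<t$, iteration gives
\begin{equation}\label{eq:general}
P_\cO=\sum_{i<t}q^iY^{2i}C_i+\kappa q^tY^{2t}P_R.
\end{equation}
On $H_i$, the projection $e_j$ is the identity for $j\le i$ and zero for $j>i$. On the
$p$-eigenspace of $P_R$, $S$ acts by the leading coefficient of $p$, by Lemma
\ref{lem:dual}(i). This proves (i)--(iii), and shows that $\cE(\cO,\pi)$ spans
$\cP(\cO,\pi)$.

For linear independence, discard from \eqref{eq:general} the indices $i\ge b$ with $d_i<0$,
whose terms vanish. The scalar polynomials which remain fall into three families:
\[
Y^{2j}D\ \ (j<t),\qquad Y^{2i+d_i}D^*\ \ (b\le i<t,\ d_i>0),\qquad
Y^{2t+m}\ \ (0\le m\le d_t).
\]
We show that these are linearly independent. The integers $2i+d_i$ decrease strictly for
$b\le i\le t$. For $j$ in the first family and $i$ in the second, we have
\[ 2i+d_i-\deg D>2j. \]
Indeed, if $j\le i$ this follows from $d_i>\deg D$. If $j>i$ it follows from
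$2i+d_i>2j+d_j$ and $d_j\ge\deg D$. So the members of the first family have distinct lowest
exponents, all smaller than every exponent occurring in the other two families. They
therefore cannot occur in a linear relation. The members of the last two families have
distinct degrees, so there is no relation at all.

Consequently $\cT(\cO)$ is spanned by $\cT(R)$, the $e_i$ for $i<t$, and the $Se_i$ for
$b\le i<t$. (If $d_i\le0$, then $Se_i=e_i$.) The $e_i$ are nested projections, $S^2=1$, and
$\cT(R)$ is an algebra containing $e_t$ and $Se_t$. So this span is closed under
multiplication. An eigenpolynomial records the values of a character of the algebra
$\cT(\cO)$ on a spanning set, and distinct characters are linearly independent.
\end{proof}

\begin{cor}\label{cor:lattice}
Write a lattice $\Lambda$ as in Lemma \ref{lem:dich}, and put
\[
\cE(\Lambda,\pi)=\begin{cases}\cE(\cO,\pi)&\text{if }\Lambda=g\cO,\\
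\{Y^{\ell(\cO)-c}p(Y^{-1}):p\in\cE(\cO,\pi)\}&\text{if }\Lambda=g\cO^\#,\end{cases}
\]
using the first line when both apply. Then $\cE(\Lambda,\pi)$ is a basis of
$\cP(\Lambda,\pi)$.
\end{cor}

\begin{proof}
By \eqref{eq:transl}, $\cP(g\Lambda,\pi)=\cP(\Lambda,\pi)$. Now use \eqref{eq:FE} and
$\nu(\cO^\#)=-\ell(\cO)$.
\end{proof}

\subsection{Which polynomials occur}

To make Theorem \ref{thm:general} fully explicit, we must decide which of the spaces $H_i$
and $H_i^\pm$ are nonzero. We have $\dim H_i=\dim V_i-\dim V_{i+1}$ and
\[ \dim H_i^\pm=\tfrac12\bigl(\dim H_i\pm(\tr S_{\cO_i}-\tr S_{\cO_{i+1}})\bigr). \]
These quantities are evident for one-dimensional $\pi$. Also $S_G=e_G$ when $n(G)\le c$.
The remaining cases are covered by the next proposition. Put
\[
\tau(\xi)=\frac12\sum_{\chi^2=1}\chi(N\xi)\,\eps(\pi\otimes\chi),\qquad
I_m(\cO)=\frac{\eps(\pi)\,q^{-m}}{\vol(\cO^\times)}
\int_{\substack{\xi\in M(\cO)\\ v(N\xi)=-m}}\tau(\xi)\,d\xi,
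\]
where $\chi$ runs over characters of $F^\times$, and $M(\cO)$ has measure $1$. Thus
$I_m(\cO)$ is a finite sum of root numbers weighted by densities of a ternary form.

\begin{prop}\label{prop:mult}
Let $\pi$ be nondegenerate and $\cO$ an order.
\begin{enumerate}[(i)]
\item If $c\le1$, then $\dim\pi^{\cO^\times}$ is $1$ for $B$ division, and
$\#(\cO^\times\backslash\mathbb P^1(F))-c$ for $B$ split.
\item If $c\ge2$, then $\dim\pi^{\cO^\times}=I_c(\cO)$.
\item If $\cO$ is Gorenstein and $n=n(\cO)\ge\max\{c,1\}$, then $\tr S_\cO=I_n(\cO)$.
\end{enumerate}
\end{prop}

\begin{proof}
In (i), $\pi$ is an unramified character if $B$ is division. If $B$ is split, the
restriction of $\pi$ to a compact subgroup is $C^\infty(\mathbb P^1(F))$ for $c=0$, and its
quotient by the constants for $c=1$.

For (ii) and (iii), we first prove the formulas with $\tau$ replaced by the character
$\ch_\pi$ of $\pi$. Let $\Lambda_j=\cO+\fp^{-j}$. Every $x\in\Lambda_j\setminus\cO$ has
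$v(Nx)\le-2$. So $Q(1_{\Lambda_j};Y)$ agrees with $\vol(\cO^\times)P_\cO$ in degrees greater
than $\deg D-2$. Put $(m,Z)=(c,e_\cO)$ in case (ii), and $(m,Z)=(n,S_\cO)$ in case (iii). In
both cases $m-c>\deg D-2$, and $Z$ is the coefficient of $Y^{m-c}$ in $P_\cO$. Comparing
coefficients of $Y^{-m}$ in \eqref{eq:FE} gives
\[ q^{-m}\int_{v(Nx)=-m}\hat1_{\Lambda_j}(x)\pi(x)\,dx=\eps\vol(\cO^\times)Z. \]
On the left we have used that $D=1$ in case (ii), and that $v(Nx)\ge-n$ on $\cO^\#$ in
case (iii).

Now $\hat1_{\Lambda_j}(x)\,dx$ is the Haar probability measure on
$\Lambda_j^\#=M(\cO)\oplus\fp^jx_0$, where $x_0\in\cO^\#$ has trace $1$. The set of
$\xi\in M(\cO)$ with $v(N\xi)=-m$ is compact and consists of regular semisimple elements,
near which $\ch_\pi$ is locally constant. Taking traces with $j$ large gives the formulas.

It remains to show that $\ch_\pi(\xi)=\tau(\xi)$ for invertible $\xi$ of trace $0$. The value
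$\ch_\pi(\xi)$ depends only on the class of $N\xi$ in $F^\times/F^{\times2}$, so we regard it
as a function of that class. Suppose $B$ is split, and apply the formula just proved to an
order $R$ of Eichler type with $n\ge\max\{c,1\}$. Here $M(R)$ consists of the
$\xi=\mat x{\varpi^{-n}y}z{-x}$ with $x,y,z\in\fo$. The condition $v(N\xi)=-n$ says that $y$
and $z$ are units. This set has measure $q^n\vol(R^\times)$, and on it $N\xi$ is uniformly
distributed in $\varpi^{-n}\fo^\times$. So the mean of $\ch_\pi$ over
$\varpi^{-n}\fo^\times$ is $\eps\tr S_R$. Since $S_Rv_i=v_{d-i}$, this is $\eps$ for $n-c$ even
and $0$ for $n-c$ odd.

The mean of $\ch_\pi$ over $F^\times/F^{\times2}$ is therefore $\eps(\pi)/2$. Replacing $\pi$
by $\pi\otimes\chi$, the mean of $\chi\cdot\ch_\pi$ is $\eps(\pi\otimes\chi)/2$. Fourier
inversion gives $\ch_\pi=\tau$. For $B$ division, use the Jacquet--Langlands identity
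$\ch_\pi=-\ch_{\pi'}$ on regular elliptic elements.
\end{proof}

\begin{rem}
For $\cO=\fo+\varpi^bM_2(\fo)$ and $\pi$ an unramified principal series, every $H_i$ is
nonzero by (i). So $\cP(\cO,\pi)$ is spanned by $D,Y^2D,\dots,Y^{2b-2}D$ and $Y^{2b}$. It has
dimension $b+1$, while the old space at the level $\fp^{2b}$ of $\cO$ has dimension $2b+1$.
\end{rem}

\section{Quaternionic modular forms and theta series}\label{sec:global}

From now on $F$ is a totally real field with integer ring $\fo$, and $B$ is a definite
quaternion algebra over $F$. Hats denote finite adelizations, and $\fo_+^\times$ is the group
of totally positive units.

\subsection{Modular forms}

Let $(\rho,V_\bfk)$ be the representation $\bigotimes_{v\mid\infty}\Sym^{k_v}\otimes N^{-k_v/2}$
of $B_\infty^\times$. Let $\cA_\bfk$ be the space of functions
$\varphi\colon\hat B^\times\to V_\bfk$ which are right invariant under some open subgroup and
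satisfy $\varphi(\gamma x)=\rho(\gamma)\varphi(x)$ for $\gamma\in B^\times$. Under right
translation, $\cA_\bfk$ is the multiplicity-free direct sum of the finite parts
$\pi=\bigotimes\pi_\fp$ of the automorphic representations of weight $\bfk$. These are
unitarizable. We put $M_\bfk(\cO)=\cA_\bfk^{\hat\cO^\times}$, and $S_\bfk(\cO)$ is the
contribution of the $\pi$ with $\dim\pi>1$.

For adelic Hilbert modular forms we follow \cite{Shi78}, with Fourier coefficients $C(\fn,f)$
normalized as in \cite[Section 5.1]{Mar}. When no character is named, $M_{\bfk+\two}(\fN)$ and
$S_{\bfk+\two}(\fN)$ denote the sums over all central characters unramified at the finite
places. All our statements respect this decomposition.

A form is determined by its coefficients at nonzero ideals. So we identify $f$ with the formal
series
\[ \sum_{\fn\ne0}C(\fn,f)X^\fn,\qquad X^\fn=\prod_\fp X_\fp^{v_\fp(\fn)}. \]
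The degeneracy map $\iota_\fa$, which multiplies the level by $\fa$, is multiplication by
$X^\fa$.

For $\pi\subset\cA_\bfk$, let $f_\pi$ be the series $\prod_\fp L(s,\pi_\fp)$, with
$q_\fp^{-s-1/2}$ replaced by $X_\fp$ in the factor at $\fp$. If $\dim\pi>1$, this is a newform
of weight $\bfk+\two$. By the Jacquet--Langlands correspondence \cite{JL}, we obtain in this way
exactly the newforms which are discrete series at all $\fp\mid\fD$. If $\pi=\mu\circ N$, then
$\bfk=0$, and $f_\pi$ is the twist by $\mu$ of the Eisenstein series $E_{\two,\fD,\fo}$ of level
$\fD$ from \cite[Section 5.2]{Mar}. In both cases $f_\pi$ has level $\prod\fp^{c(\pi_\fp)}$.

If $\pi_\fp$ has unramified central character, write $\pi_\fp=\pi_\fp^0\otimes\mu_\fp$, where
$\mu_\fp$ is unitary and unramified, and $\pi_\fp^0$ has trivial central character. We take
$\mu_\fp=1$ when possible. Put
\[ Y_\fp=\mu_\fp(\varpi_\fp)\,q_\fp X_\fp, \]
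and write $\cP(\Lambda_\fp,\pi_\fp)$ and $\cE(\Lambda_\fp,\pi_\fp)$ for the objects attached to
$\pi_\fp^0$ in Section \ref{sec:local}, in the variable $Y_\fp$. For almost all $\fp$ we have
$\cE(\Lambda_\fp,\pi_\fp)=\{1\}$.

\subsection{Theta series}

Let $\Lambda\subset B$ be a lattice, with norm ideal $N(\Lambda)$. Let $\phi$ be a locally
constant, $\fo_+^\times$-invariant function on $\hat\Lambda$. Let $\phi_\fn$ be its restriction
to the $g\in\hat\Lambda\cap\hat B^\times$ whose norm generates $\fn N(\Lambda)$, extended by
zero. For $x,y\in\hat B^\times$ put
\[ \theta_{x,y}=\sum_\fn X^\fn\sum_{\gamma\in B^\times/\fo_+^\times}
\phi_\fn(x^{-1}\gamma y)\,\rho(\gamma). \]
The entries of $\theta_{x,y}$ are the theta series, with harmonic coefficients, of the lattice
$B\cap x\hat\Lambda y^{-1}$ weighted by $\phi$. We omit constant terms, which the other
coefficients determine.

For $\phi=1_{\hat\Lambda}$, let $\Theta_{\bfk+\two}(\Lambda)$ be the span of all these entries.
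When $\Lambda$ is an order and $x,y$ run over ideal class representatives, the $\theta_{x,y}$
are, up to nonzero constants, the blocks of the Brandt matrix series of \cite{Eic77} and
\cite[Sections 4.3 and 6]{Mar}.

Let $T_\fn(\phi)$ be the operator
$\varphi\mapsto\int_{\hat B^\times}\phi_\fn(g)\varphi(\,\cdot\,g)\,dg$ on $\cA_\bfk$. For
$\phi=1_{\hat\cO}$, with Haar measure giving $\hat\cO^\times$ volume $1$, it restricts to the
Hecke operator $T_\fn$ on $M_\bfk(\cO)$.

\begin{lemma}\label{lem:unfold}
The entries of the $\theta_{x,y}$ span the same space as the matrix coefficients of
$\sum_\fn T_\fn(\phi)X^\fn$ on $\cA_\bfk$.
\end{lemma}

\begin{proof}
Choose a compact open subgroup $K\supset\fo_+^\times$ under which $\phi$ is bi-invariant. It is
enough to consider matrix coefficients on the finite-dimensional space $\cA_\bfk^K$. This space
is spanned by the functions
\[ \varphi_{y,u}(g)=\sum_{\gamma\in B^\times/\fo_+^\times}
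1_K(y^{-1}\gamma^{-1}g)\,\rho(\gamma)u\qquad(y\in\hat B^\times,\ u\in V_\bfk). \]
Its dual is spanned by the coordinates of the evaluation maps at points $x$. Finally,
$\sum_\fn X^\fn(T_\fn(\phi)\varphi_{y,u})(x)=\vol(K)\,\theta_{x,y}u$.
\end{proof}

\begin{prop}\label{prop:span}
Let $\Lambda$ have level $\fN=\prod\fp^{\ell(\Lambda_\fp)}$. Then
\[ \Theta_{\bfk+\two}(\Lambda)=\bigoplus_\pi
\Bigl(\bigotimes_\fp\cP(\Lambda_\fp,\pi_\fp)\Bigr)f_\pi\ \subset\ M_{\bfk+\two}(\fN), \]
where $\pi\subset\cA_\bfk$ runs over the representations on which $\hat\fo^\times$ acts
trivially.
\end{prop}

\begin{proof}
The operators $T_\fn(1_{\hat\Lambda})$ preserve each $\pi$, and vanish on it unless
$\hat\fo^\times$ acts trivially. On the remaining $\pi$, their generating series is a tensor
product of local series. The factor at $\fp$ is a nonzero constant times
\[ D(Y_\fp)^{-1}\,Y_\fp^{-\nu(\Lambda_\fp)}\,Q(1_{\Lambda_\fp};Y_\fp), \]
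formed with $\pi^0_\fp$. Since $\prod_\fp D(Y_\fp)^{-1}=f_\pi$, Lemma \ref{lem:unfold} expresses
$\Theta_{\bfk+\two}(\Lambda)$ as the sum of the stated spaces. They have level $\fN$ by
\eqref{eq:degree}. The sum is direct because, by strong multiplicity one, distinct $\pi$ give
distinct eigensystems for the Hecke operators prime to $\fN$.
\end{proof}

\section{The Jacquet--Langlands map and its image}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i), for orders and for lattices, follows from Proposition \ref{prop:span}, Theorem
\ref{thm:general} and Corollary \ref{cor:lattice}.

On $\pi^{\hat\cO^\times}=\bigotimes\pi_\fp^{\cO_\fp^\times}$ we have
\[ \sum_\fn T_\fn X^\fn=f_\pi\cdot\bigotimes_\fp P_{\cO_\fp}(Y_\fp). \]
So tensor products of local eigenbases give a basis as in (ii). If $\varphi$ has local
eigenpolynomials $p_\fp$, its eigenvalues are the coefficients of $\prod p_\fp(Y_\fp)f_\pi$.

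This form has the same eigenvalues as $\varphi$ for the Hecke operators prime to $\fN$.
Moreover $\JL$ maps our basis of $\pi^{\hat\cO^\times}$ onto the set of forms \eqref{eq:basis}
attached to $\pi$, which are linearly independent. This proves (iii).
\end{proof}

In particular, the kernel of $\JL$ is spanned by the differences of basis vectors with the same
local eigenpolynomials. The map $\JL$ depends on the choice of eigenbasis, but its image and the
basis \eqref{eq:basis} do not.

\begin{proof}[Proof of Theorem \ref{thm:special}]
Put $d_\fp=v_\fp(\fN)-c(\pi_\fp)$ and $h_\fp=\dim\pi_\fp^{\cO_\fp^\times}$. We need only consider
those $\pi$ with all $d_\fp\ge0$. For cuspidal $\pi$, the part of $S_{\bfk+\two}(\fN)$ belonging
to $f_\pi$ consists of the products of $f_\pi$ with polynomials of degree at most $d_\fp$ in each
$Y_\fp$.

(i) The $\fD$-new subspace is the sum of these parts over the newforms with conductor exponent
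$1$ at each $\fp\mid\fD$. Such a newform is an unramified twist of Steinberg at these primes, so
it is some $f_\pi$. By Theorem \ref{thm:bass}(i) and (ii), each $\cP(\cO_\fp,\pi_\fp)$ then
consists of all polynomials of degree at most $d_\fp$.

(ii) By Theorem \ref{thm:bass}, $\#\cE(\cO_\fp,\pi_\fp)=h_\fp$, except at primes of ramified type
with $h_\fp=2$ and $d_\fp=0$, where it is $1$.

(iii) For cuspidal $\pi$, we have just seen that $\JL$ has rank $\prod_\fp\min\{h_\fp,d_\fp+1\}$
on the $\pi$-component. The largest rank of any Hecke map on this component is
$\min\{\prod h_\fp,\prod(d_\fp+1)\}$. For a special order, $h_\fp=d_\fp+1$ whenever
$\fp\nmid\fD$. So the two numbers agree if $\fD$ has at most one prime factor.

Now take $F=\Q$, $k=0$ and $\fD=30$. Let $\cO$ be special of level $2^3\cdot3^2\cdot5$, of
unramified type at $2$. The space $S_2^\new(90)$ has dimension $3$. A newform in it which is not
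supercuspidal at $3$ is the twist by $\bigl(\frac{-3}{\cdot}\bigr)$ of a newform of level $10$ or
$30$, and there is just one of those. So we may choose $f=f_\pi$ of level $90$ which is
supercuspidal at $3$. Then $\pi_3$ has dimension $2$, and the units of $\cO_3=\Z_3+\fP$ act
trivially on it. Thus $\pi$ contributes dimension $2$ to $S_0(\cO)$ and dimension $3$ to
$S_2(360)$, so some Hecke map is injective on the $\pi$-component. But by Theorem
\ref{thm:bass}, the corresponding theta series span only the line through
\[ \bigl(1-\tfrac12a_2(f)Y_2+Y_2^2\bigr)f=f(z)-a_2(f)f(2z)+4f(4z).\qedhere \]
\end{proof}

\begin{rem}
Here are two checks over $\Q$, with $\pi$ trivial. The Lipschitz order has ramified type and
$n=2$ at $2$, so its eigenpolynomial is $1+Y_2$. The resulting Euler factor $(1+2X_2)/(1-X_2)$ is
the one in Jacobi's four square theorem. For an order of unramified type and level $27$, the
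eigenpolynomial is $1-Y_3/3+Y_3^2$. Relative to $\sum\sigma_1(n)X^n$ this gives the factor
\[ (1-3X_3)(1-X_3+9X_3^2)=1-4X_3+12X_3^2-27X_3^3, \]
in agreement with the Eisenstein component found in \cite{LWZ}.
\end{rem}

\section{Theta series with character}

Let $\fN=\prod\fp^{r_\fp}$ be a multiple of $\fD$. Let $\omega$ be a finite-order idele class
character of conductor dividing $\fN$.

We recall some standard facts for $\fp\mid\fD$ (see \cite{BH} or \cite[Section 2.2]{Mar}). An
irreducible representation $\pi_\fp$ of $B_\fp^\times$ has $c(\pi_\fp)=1$ exactly when it is
trivial on the units of the maximal order. For $r\ge2$, it has $c(\pi_\fp)\le r$ exactly when it
is trivial on the normal subgroup $1+\fP^{r-1}$. If its central character is ramified, then
$L(s,\pi_\fp)=1$.

Since $\fP^{r-1}\cap F_\fp=\fp^{\lfloor r/2\rfloor}$, the space $S^B_{\bfk+\two}(\fN,\omega)$ is
zero unless $c(\omega_\fp)\le r_\fp/2$ for all $\fp\mid\fD$. We consider theta series with
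character $\omega$ only at levels satisfying these conditions.

Let $\cO$ be an order which has Eichler type and level $\fp^{r_\fp}$ at each $\fp\nmid\fD$, and
which contains $\fP^{r_\fp-1}$ at each $\fp\mid\fD$. This includes the special orders of level
$\fN$ as well as $\cO(\fN)$. Following \cite[Section 4.1]{Mar}, define $\Omega=\prod\Omega_\fp$ on
$\hat\cO$ as follows.
\begin{itemize}
\item If $\omega_\fp$ is unramified, put $\Omega_\fp=1$.
\item If $\omega_\fp$ is ramified and $\fp\nmid\fD$, put $\Omega_\fp(x)=\omega_\fp(x_{22})$ when
$x_{22}$ is a unit, and $\Omega_\fp(x)=0$ otherwise.
\item If $\omega_\fp$ is ramified and $\fp\mid\fD$, let $\Omega_\fp$ be a character of
$\cO_\fp^\times$ which agrees with $\omega_\fp$ on $\fo_\fp^\times$ and is trivial on
$1+\fP^{r_\fp-1}$, extended by zero. We assume one exists. For $\cO(\fN)$ there is exactly one,
as then $\cO_\fp^\times=\fo_\fp^\times(1+\fP^{r_\fp-1})$.
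\end{itemize}
The theta series of $\cO$ with character are those of Section \ref{sec:global} for
$\phi=\overline\Omega$. Denote their span by $\Theta_{\bfk+\two}(\cO,\Omega)$. Let
$\pi_\fp^\Omega$ be the subspace of $\pi_\fp$ on which $\cO_\fp^\times$ acts by $\Omega_\fp$.

\begin{prop}\label{prop:char}
We have
\[ \Theta_{\bfk+\two}(\cO,\Omega)=\bigoplus_\pi\Bigl(\bigotimes_\fp\cP_\fp\Bigr)f_\pi, \]
where $\pi\subset\cA_\bfk$ runs over the representations on which $\hat\fo^\times$ acts by
$\omega$. Here $\cP_\fp=0$ if $\pi_\fp^\Omega=0$. Otherwise $\cP_\fp$ is
\begin{enumerate}[(i)]
\item $\cP(\cO_\fp,\pi_\fp)$, if $\omega_\fp$ is unramified;
\item $\C$, if $\omega_\fp$ is ramified and $\fp\mid\fD$;
\item the space of polynomials in $X_\fp$ of degree at most $r_\fp-c(\pi_\fp)$, if $\omega_\fp$
is ramified and $\fp\nmid\fD$.
\end{enumerate}
All of these theta series are modular forms of level $\fN$.
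\end{prop}

\begin{proof}
As in Proposition \ref{prop:span}, we need the span of the matrix coefficients of each local
series, divided by the local Euler factor. Case (i) was treated there. For $\fp\mid\fD$ we have
$\cO_\fp^\#\subset\fP^{-r_\fp}$, so $\ell(\cO_\fp)\le r_\fp$, and \eqref{eq:degree} bounds the
level.

In case (ii) the local series is the projection onto $\pi_\fp^\Omega$, and the Euler factor is
$1$. If $\pi_\fp^\Omega\ne0$, then the normal subgroup $1+\fP^{r_\fp-1}$ acts trivially on
$\pi_\fp$, so $c(\pi_\fp)\le r_\fp$.

In case (iii), $\Omega_\fp$ does not factor through the determinant, so $\pi_\fp^\Omega\ne0$ forces
$\pi_\fp$ to be generic. The elements of $\cO_\fp$ with $x_{22}$ a unit and determinant of
valuation $m$ form the cosets $\mat{\varpi^m}u01\cO_\fp^\times$ for $u\in\fo_\fp/\fp^m$. So the
local series is $(1-UX_\fp)^{-1}$ on $\pi_\fp^\Omega$.

By \cite{Cas}, this space has a basis $v_0,\dots,v_d$ as in the proof of Theorem \ref{thm:bass},
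with $d=r_\fp-c(\pi_\fp)$. We have $Uv_i=q_\fp\omega_\fp(\varpi)v_{i-1}$ for $i>0$. Also
$Uv_0=av_0$, where $(1-aX_\fp)^{-1}$ is the Euler factor of $f_\pi$. Thus
$\det(1-UX_\fp)=1-aX_\fp$, and the entries of $(1-aX_\fp)(1-UX_\fp)^{-1}$ are polynomials of
degree at most $d$. Their span has dimension $\dim\C[U]$, which is $d+1$ because $v_d$ is a
cyclic vector.
\end{proof}

For special orders, this extends to the whole theta space the modularity statement which
\cite[Section 6]{Mar} proves for its new cuspidal part.

\begin{proof}[Proof of Theorem \ref{thm:notwist}]
Take $\cO=\cO(\fN)$. By Proposition \ref{prop:char}, its theta series have level $\fN$, and the
cusp forms of character $\omega$ in their span lie in $S^B_{\bfk+\two}(\fN,\omega)$.

A newform of level $\fN$ in $S^B_{\bfk+\two}(\fN,\omega)$ is $f_\pi$ for some
$\pi\subset\cA_\bfk$ with $c(\pi_\fp)=r_\fp$ for all $\fp$. For $\fp\nmid\fD$, the space
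$\pi_\fp^\Omega$ is the line of new vectors. For $\fp\mid\fD$, the group $\cO_\fp^\times$ acts on
all of $\pi_\fp$ by $\Omega_\fp$, by the facts recalled above. So each $\cP_\fp$ is nonzero. It
consists of polynomials of degree at most $r_\fp-c(\pi_\fp)=0$. Hence $\cP_\fp=\C$ for all $\fp$,
and $f_\pi\in\Theta_{\bfk+\two}(\cO,\Omega)$.

By Atkin--Lehner theory, $S^B_{\bfk+\two}(\fN,\omega)$ is spanned by the $\iota_\fa f$, where $f$
is a newform of level $\fN'$ in $S^B_{\bfk+\two}(\fN',\omega)$ and $\fa\fN'\mid\fN$. Applying the
above at each level $\fN'$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:notwist}]
If $[F:\Q]$ is even, apply Theorem \ref{thm:notwist} with $\fD=\fo$. If $[F:\Q]$ is odd and the
newform is discrete series at $\fp$, apply it with $\fD=\fp$. Conversely, if $[F:\Q]$ is odd, then
every definite $B$ is ramified at some finite prime. By Propositions \ref{prop:span} and
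\ref{prop:char}, any newform in the span of the theta series of $B$ is discrete series at that
prime. By strong multiplicity one, combining theta series from several algebras produces no
further newforms.
\end{proof}

\end{document}
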